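\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}

\title[A short proof of sharp quantitative estimates]{A short proof of the sharp quantitative estimates of Struwe's decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u\in\dot H^1(\mathbb{R}^n)$, $n\geq6$, be close to a sum of weakly interacting Talenti bubbles, and put $\Gamma=\|\Delta u+|u|^{\frac4{n-2}}u\|_{H^{-1}}$. Deng, Sun and Wei proved that the distance from $u$ to the sums of bubbles is at most $C\Gamma|\log\Gamma|^{\frac12}$ if $n=6$, and at most $C\Gamma^{\frac{n+2}{2(n-2)}}$ if $n\geq7$. We give a short, direct proof of this theorem. The equation is tested against the error and against finitely many spherical harmonics attached to each bubble. The proof uses no pointwise estimate of the error, no blow-up or concentration-compactness argument, and no asymptotic expansion of interaction integrals over $\mathbb{R}^n$.
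\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Let $n\geq3$ and $p=\frac{n+2}{n-2}$. Critical points of the sharp Sobolev inequality $S\|u\|_{L^{p+1}}\leq\|\nabla u\|_{L^2}$ on $\dot H^1(\Rn)$ solve, after normalization,
\begin{equation}\label{EL}
\Delta u+|u|^{p-1}u=0\quad\text{in }\Rn.
\end{equation}
Caffarelli, Gidas and Spruck \cite{CGS} showed that the only positive solutions are the \emph{Talenti bubbles} \cite{Talenti}
\[
U[z,\la](x)=\alpha\left(\frac{\la}{1+\la^2|x-z|^2}\right)^{m},\qquad m=\frac{n-2}{2},\quad \alpha=(n(n-2))^{\frac m2}.
\]
Bianchi and Egnell \cite{BE} proved that the inequality is stable. The corresponding question for the equation is whether
\[
\Gamma=\Gamma(u):=\|\Delta u+|u|^{p-1}u\|_{H^{-1}}
\]
controls the distance from $u$ to the bubbles, where $H^{-1}$ is the dual of $\dot H^1(\Rn)$. One has to allow several bubbles, because a sum of bubbles that hardly interact almost solves \eqref{EL}.

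\begin{definition}
The \emph{interactions} of the bubbles $U_i=U[z_i,\la_i]$, $1\leq i\leq\nu$, are
\[
q_{ij}=\left(\frac{\la_i}{\la_j}+\frac{\la_j}{\la_i}+\la_i\la_j|z_i-z_j|^2\right)^{-m},\qquad Q=\max_{i\neq j}q_{ij},
\]
with $Q=0$ if $\nu=1$. The family is \emph{$\delta$-interacting} if $Q<\delta$.
\end{definition}

For non-negative functions the qualitative answer is due to Struwe.

\begin{theorem}[Struwe \cite{Struwe}; see also \cite{BC,FG}]\label{thm:struwe}
Let $u_k\in\dot H^1(\Rn)$ be non-negative, with $\big|\|\nabla u_k\|_{L^2}^2-\nu S^n\big|\leq\frac12S^n$ and $\Gamma(u_k)\to0$. Then, for some $\delta_k\to0$, each $u_k$ is within $\dot H^1$-distance $\delta_k$ of the sum of a $\delta_k$-interacting family of $\nu$ bubbles.
\end{theorem}

Ciraolo, Figalli and Maggi \cite{CFM} obtained a linear rate for one bubble. Figalli and Glaudo \cite{FG} bounded the distance by $C\Gamma$ for every $\nu$ when $3\leq n\leq5$, and found that this bound fails for $n\geq6$. Deng, Sun and Wei \cite{DSW} then identified the correct rate as
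\[
\zeta(t)=\begin{cases}t|\log t|^{\frac12}&\text{if }n=6,\\ t^{\frac p2}&\text{if }n\geq7,\end{cases}\qquad \zeta(0)=0.
\]
The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[Deng, Sun and Wei \cite{DSW}]\label{thm:main}
Given $n\geq6$ and $\nu\geq1$, there are $\delta,C>0$, depending only on $n$ and $\nu$, with the following property. If $u\in\dot H^1(\Rn)$ satisfies
\begin{equation}\label{hyp}
\Big\|\nabla u-\sum_{i=1}^\nu\nabla\tilde U_i\Big\|_{L^2}\leq\delta
\end{equation}
for some $\delta$-interacting family of bubbles $(\tilde U_i)_{1\leq i\leq\nu}$, then one can find bubbles $U_1,\dots,U_\nu$ with
\begin{equation}\label{main}
\Big\|\nabla u-\sum_{i=1}^\nu\nabla U_i\Big\|_{L^2}\leq C\zeta(\Gamma).
\end{equation}
These bubbles also satisfy $Q\leq C\Gamma$ and $\int_{\Rn}U_i^pU_j\leq C\Gamma$ for $i\neq j$.
\end{theorem}

The function $u$ may change sign. A separate theorem of \cite{DSW}, which we do not reprove, shows that the rate $\zeta$ is optimal. Combining Theorems \ref{thm:struwe} and \ref{thm:main} gives at once the quantitative form of Struwe's decomposition.

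\begin{corollary}
For $n\geq6$ and $\nu\geq1$ there is $\Gamma_0>0$ such that the conclusions of Theorem \ref{thm:main} hold for every non-negative $u\in\dot H^1(\Rn)$ with $\big|\|\nabla u\|_{L^2}^2-\nu S^n\big|\leq\frac12S^n$ and $\Gamma(u)\leq\Gamma_0$.
\end{corollary}

The proof in \cite{DSW} constructs a first approximation of the error by a finite-dimensional reduction and bounds it pointwise, through a blow-up analysis of bubble towers and clusters. Chen, Fan and Liao \cite{CFL} proved the analogous theorem on the Heisenberg group by energy estimates alone. Their argument also applies in $\Rn$. It is the simplest earlier proof we know of, and the closest to ours. For related results on fractional equations, bounded domains, hyperbolic space and the Hardy--Littlewood--Sobolev inequality, see \cite{CKW1}, \cite{CKW2}, \cite{WYY} and \cite{Wang}, respectively.

\subsection{Sketch of the proof}
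From now on $n\geq6$, so that $1<p\leq2$. The positive constants $c,C$, and those implied by $\lesssim$ and $\approx$, depend only on $n$ and $\nu$. An integral without a domain is over $\Rn$. We write
\[
\ip vw=\int\nabla v\cdot\nabla w,\qquad \|v\|=\|\nabla v\|_{L^2},\qquad \jx=\sqrt{1+|x|^2},\qquad U=U[0,1].
\]
The derivatives of $U_i$ with respect to its parameters are
\[
Z_i^a=\la_i^{-1}\partial_{z_i^a}U_i\quad(1\leq a\leq n),\qquad Z_i^{n+1}=\la_i\partial_{\la_i}U_i.
\]

Let $\sigma=\sum_iU_i$ be a locally best approximation of $u$. The error $\rho=u-\sigma$ is driven by the interaction term
\[
h=\sigma^p-\sum_{i=1}^\nu U_i^p\geq0.
\]
Since $\zeta(Q)^2=o(Q)$, the theorem follows from the two inequalities
\begin{equation}\label{scheme}
\|\rho\|\lesssim\Gamma+\zeta(Q),\qquad Q\lesssim\Gamma+\zeta(Q)^2+\|\rho\|^2.
\end{equation}
This is the scheme of \cite{CFL}, including the point that the second inequality is quadratic in $\rho$. Our simplification is in the proof of \eqref{scheme}, and it has three parts.

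\smallskip
\noindent(1) \emph{No linear theory for several bubbles.} In \cite{CFL} the first inequality rests on a uniform estimate for the operator $\Delta+p\sigma^{p-1}$, proved by contradiction and concentration-compactness. The related coercivity estimate of \cite{FG} is proved with a partition of unity. We use only $\sigma^{p-1}\leq\sum_kU_k^{p-1}$. This costs a factor $\nu$, which we recover by testing the equation against every eigenfunction of $-U_k^{1-p}\Delta$ with eigenvalue at most $2p\nu$. The same test, at the eigenvalue $p$, leads to the second inequality.

\smallskip
\noindent(2) \emph{A sign in place of an expansion.} In \cite{DSW,CFL} the integral $\int hZ_k^{n+1}$ is expanded up to $o(Q)$. This takes a splitting into four terms, estimates for products of two and three bubbles, and an asymptotic formula for the leading term. But only a one-sided bound is needed, and $hZ_k^{n+1}\leq0$ where $\la_k|x-z_k|\geq1$. So we may discard everything outside the ball $\la_k|x-z_k|<2$. On that ball the less concentrated bubbles are almost constant.

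\smallskip
\noindent(3) \emph{One computation for all configurations.} A triangle inequality and Hardy's inequality reduce the bound $\|h\|_{H^{-1}}\lesssim\zeta(Q)$ to a radial integral. Towers and clusters are never distinguished.

\smallskip
To our knowledge, (1) and (2) are new in this problem. Several other ingredients are not. Energy estimates for $\rho$, and testing against $Z_k^{n+1}$ in order of concentration, go back to Bahri \cite{Bahri}; see also the gradient bounds in \cite{MM}. An induction from the most concentrated bubble is used in \cite{FG,CFL}, and the near constancy of the less concentrated bubbles in \cite{FG}. Inequality \eqref{hk} below is taken from \cite{DSW}. The only results quoted in the proof of Theorem \ref{thm:main} are the Sobolev and Hardy inequalities and the classical spectrum of a \emph{single} bubble.

In Section \ref{sec:main} we deduce the theorem from two estimates on $h$, which are proved in Section \ref{sec:h}. The appendix recalls the spectrum of one bubble and selects $\sigma$.

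\section{Proof of the main theorem}\label{sec:main}

Assume \eqref{hyp} with $\delta$ small. Lemma \ref{lem:choice} provides bubbles $U_i$ such that $\sigma=\sum_iU_i$ and $\rho=u-\sigma$ satisfy
\begin{equation}\label{orth}
\|\rho\|\leq\delta,\qquad Q\lesssim\delta,\qquad \ip{\rho}{Z_i^a}=0\quad(1\leq i\leq\nu,\ 1\leq a\leq n+1).
\end{equation}
We number them so that $\la_1\geq\dots\geq\la_\nu$. Propositions \ref{prop:upper} and \ref{prop:lower} below, which concern the bubbles alone, state that
\begin{align}
\int h|\phi|&\lesssim\zeta(Q)\|\phi\|&&\text{for }\phi\in\dot H^1(\Rn),\label{upper}\\
-\int hZ_k^{n+1}&\geq c\sum_{j>k}q_{kj}-C\sum_{j<k}q_{jk}&&\text{for }1\leq k\leq\nu.\label{lower}
\end{align}

Put $f=-\Delta u-|u|^{p-1}u$, so that $\|f\|_{H^{-1}}=\Gamma$. Then
\begin{equation}\label{eq}
-\Delta\rho=p\sigma^{p-1}\rho+h+N+f,\qquad N=|u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho.
\end{equation}
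We need two elementary inequalities. First, since $h=\sum_i(\sigma^{p-1}-U_i^{p-1})U_i$,
\begin{equation}\label{hk}
0\leq(\sigma^{p-1}-U_k^{p-1})U_k\leq h\qquad\text{for every }k.
\end{equation}
Second, for $a>0$ and $b\in\mathbb{R}$,
\begin{equation}\label{taylor}
\big||a+b|^{p-1}(a+b)-a^p-pa^{p-1}b\big|\lesssim\min\{|b|^p,\,a^{p-2}b^2\}.
\end{equation}
Indeed, we may take $a=1$ by homogeneity, and then the left side is $O(b^2)$ for $|b|\leq1$ and $O(|b|^p)$ for $|b|\geq1$. In particular,
\begin{equation}\label{N}
|N|\lesssim|\rho|^p,\qquad \sigma|N|\lesssim\sigma^{p-1}\rho^2.
\end{equation}
By \eqref{upper}, \eqref{eq}, \eqref{N} and the H\"older and Sobolev inequalities, $\Gamma\lesssim\|\rho\|+\zeta(Q)$. Thus $\Gamma$, like $\|\rho\|$ and $Q$, tends to $0$ with $\delta$.

\begin{lemma}\label{lem:test}
Suppose $\psi\in\dot H^1(\Rn)$ solves $-\Delta\psi=\mu U_k^{p-1}\psi$ with $\mu>0$, and that $\|\psi\|\leq A$ and $|\psi|\leq AU_k$. Then
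\[
\left|\Big(1-\frac p\mu\Big)\ip\rho\psi-\int h\psi\right|\lesssim A\big(\Gamma+\zeta(Q)^2+\|\rho\|^2\big).
\]
\end{lemma}

\begin{proof}
Test \eqref{eq} against $\psi$ and use $\int U_k^{p-1}\rho\psi=\mu^{-1}\ip\rho\psi$. This gives
\[
\Big(1-\frac p\mu\Big)\ip\rho\psi-\int h\psi=f(\psi)+p\int(\sigma^{p-1}-U_k^{p-1})\rho\psi+\int N\psi.
\]
By \eqref{hk} and \eqref{N}, the right side is at most $CA\big(\Gamma+\int h|\rho|+\int\sigma^{p-1}\rho^2\big)$ in absolute value. The first integral is $\lesssim\zeta(Q)\|\rho\|\leq\zeta(Q)^2+\|\rho\|^2$ by \eqref{upper}. The second is $\lesssim\|\rho\|^2$ by the H\"older and Sobolev inequalities.
\end{proof}

The eigenvalues $\mu\neq p$ control the error.

\begin{lemma}\label{lem:rho}
If $\delta$ is small, then $\|\rho\|\lesssim\Gamma+\zeta(Q)$.
\end{lemma}

\begin{proof}
Put $\eta=\Gamma+\zeta(Q)$. Fix $k$, and let $\psi_l$ and $\mu_l$ be the eigenfunctions and eigenvalues of $U_k$ from Lemma \ref{lem:spec}. Consider the indices $l$ with $\mu_l\leq2p\nu$. Their number depends only on $n$ and $\nu$, and they satisfy $|\psi_l|\lesssim U_k$. If $\mu_l=p$, then $\ip\rho{\psi_l}=0$ by \eqref{orth}. If $\mu_l\neq p$, then Lemma \ref{lem:test} and \eqref{upper} give $|\ip\rho{\psi_l}|\lesssim\eta+\|\rho\|^2$. For all remaining indices we have $p/\mu_l<\frac1{2\nu}$. Therefore
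\[
p\int U_k^{p-1}\rho^2=\sum_l\frac p{\mu_l}\ip\rho{\psi_l}^2\leq\frac1{2\nu}\|\rho\|^2+C\big(\eta^2+\|\rho\|^4\big).
\]
Now test \eqref{eq} against $\rho$. Since $\sigma^{p-1}\leq\sum_kU_k^{p-1}$, the last inequality, \eqref{upper} and \eqref{N} yield
\[
\|\rho\|^2\leq\frac12\|\rho\|^2+C\big(\eta^2+\|\rho\|^4+\eta\|\rho\|+\|\rho\|^{p+1}\big).
\]
As $\|\rho\|\leq\delta$, the terms $\|\rho\|^4$ and $\|\rho\|^{p+1}$ can be absorbed on the left. Hence $\|\rho\|^2\lesssim\eta^2+\eta\|\rho\|$, that is, $\|\rho\|\lesssim\eta$.
\end{proof}

The eigenvalue $\mu=p$ controls the interaction.

\begin{lemma}\label{lem:Q}
If $\delta$ is small, then $Q\lesssim\Gamma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:test} to $\psi=Z_k^{n+1}$, for which $\mu=p$ and $A\lesssim1$. Together with Lemma \ref{lem:rho} and $\Gamma\leq1$, it gives $|\int hZ_k^{n+1}|\lesssim\Gamma+\zeta(Q)^2$. So by \eqref{lower} the sums $s_k=\sum_{j>k}q_{kj}$ satisfy
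\[
s_k\lesssim\Gamma+\zeta(Q)^2+\sum_{j<k}s_j,\qquad 1\leq k\leq\nu.
\]
By induction on $k$ we get $Q\leq\max_ks_k\lesssim\Gamma+\zeta(Q)^2$. Since $\zeta(Q)^2=o(Q)$ as $Q\to0$, the last term can be absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $\delta$, both $Q$ and $\Gamma$ lie in $[0,\frac14]$. On this interval $\zeta(t)\geq t$, the function $\zeta$ increases, and $\zeta(t)/t$ decreases. Hence $Q\lesssim\Gamma$ implies $\zeta(Q)\lesssim\zeta(\Gamma)$. By Lemmas \ref{lem:rho} and \ref{lem:Q},
\[
\|\rho\|\lesssim\Gamma+\zeta(Q)\lesssim\zeta(\Gamma),
\]
which is \eqref{main}. The bounds on the interaction follow from Lemmas \ref{lem:Q} and \ref{lem:pair}.
\end{proof}

\section{Estimates of the interaction term}\label{sec:h}

In this section $U_1,\dots,U_\nu$ are arbitrary bubbles. Note that $q_{ij}\leq2^{-m}\leq\frac14$. Put
\[
d_i(x)=\big(\la_i^{-2}+|x-z_i|^2\big)^{\frac12},\qquad d_{ij}=\big(\la_i^{-2}+\la_j^{-2}+|z_i-z_j|^2\big)^{\frac12}.
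\]
Then $U_j=\alpha(\la_jd_j^2)^{-m}$ and $q_{ij}=(\la_i\la_jd_{ij}^2)^{-m}$. Moreover, $d_i$, $d_j$ and $d_{ij}$ are the side lengths of the triangle in $\mathbb{R}^{n+2}$ with vertices $(x,0,0)$, $(z_i,\la_i^{-1},0)$ and $(z_j,0,\la_j^{-1})$. Therefore
\begin{equation}\label{tri}
U_j=\alpha\la_i^m\,q_{ij}\Big(\frac{d_{ij}}{d_j}\Big)^{n-2},\qquad |d_j-d_{ij}|\leq d_i.
\end{equation}

\begin{lemma}\label{lem:pair}
For $i\neq j$ we have $0<\ip{U_i}{U_j}=\int U_i^pU_j\lesssim q_{ij}$.
\end{lemma}

\begin{proof}
The identity comes from \eqref{EL}. By symmetry we may assume $\la_i\geq\la_j$, so that $d_{ij}^2\leq2d_j(z_i)^2$. Since $U_j$ is superharmonic and $U_i^p$ is radial about $z_i$, the mean value inequality and \eqref{tri} give
\[
\int U_i^pU_j\leq U_j(z_i)\int U_i^p=U_j(z_i)\,\la_i^{-m}\int U^p\lesssim q_{ij}.\qedhere
\]
\end{proof}

The maps $v\mapsto\la^mv(\la(\cdot-z))$ are isometries of $\dot H^1(\Rn)$. They send bubbles to bubbles, and preserve the $q_{ij}$ and the order of the $\la_i$. We use them below to normalize one bubble to be $U$.

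\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $\phi\in\dot H^1(\Rn)$ we have $\int h|\phi|\lesssim\zeta(Q)\|\phi\|$.
\end{proposition}

\begin{proof}
Let $H_{ij}=\min\{U_i^{p-1}U_j,\,U_iU_j^{p-1}\}$. Since $p\leq2$, the minimum is the first term where $U_i\geq U_j$. So at a point where $U_i$ is the largest of the bubbles,
\[
h\leq\sigma^p-U_i^p\leq p\sigma^{p-1}\sum_{j:\,j\neq i}U_j\lesssim\sum_{j:\,j\neq i}H_{ij}.
\]
As $H_{ij}=H_{ji}$, it suffices to bound the integral of $H_{ij}|\phi|$ over $\Omega=\{d_i\leq d_j\}$ for each pair $i\neq j$. Hardy's inequality $\int\phi^2|x-z_i|^{-2}\leq m^{-2}\|\phi\|^2$ gives
\[
\int_\Omega H_{ij}|\phi|\lesssim I^{\frac12}\|\phi\|,\qquad I=\int_\Omega d_i^2H_{ij}^2.
\]
It remains to show that $I\lesssim\zeta(q)^2$, where $q=q_{ij}$.

The integral $I$ is invariant under the maps above, so we may assume $U_i=U$ and $d_i=\jx$. Write $q=R^{2-n}$. Then $R^2\geq2$, and $R^2=\la_jd_{ij}^2\geq d_{ij}$. On $\Omega$ we have $d_j\geq\jx$, and $d_{ij}\leq d_i+d_j\leq2d_j$. Hence \eqref{tri} gives
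\[
U_j\lesssim q\,\min\{1,\,R^2/\jx\}^{n-2}\qquad\text{on }\Omega.
\]
If $n\geq7$, we only use $U_j\lesssim q$. It gives $H_{ij}\lesssim\min\{q\jx^{-4},R^{-4}\jx^{2-n}\}$, and so
\[
I\lesssim q^2\int_{|x|<R}\jx^{-6}+R^{-8}\int_{|x|>R}|x|^{6-2n}\lesssim R^{-n-2}=q^p.
\]
If $n=6$, then $H_{ij}=UU_j$, and
\[
I\lesssim q^2\int_{|x|<R^2}\jx^{-6}+q^2R^{16}\int_{|x|>R^2}|x|^{-14}\lesssim q^2|\log q|.\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $\la_1\geq\dots\geq\la_\nu$ and $Q$ is small, then for every $k$
\[
-\int hZ_k^{n+1}\geq c\sum_{j>k}q_{kj}-C\sum_{j<k}q_{jk}.
\]
\end{proposition}

\begin{proof}
By invariance we may assume $U_k=U$. Then $Z=Z_k^{n+1}$ is a function of $r=|x|$, with
\[
Z(r)=m\alpha\,\frac{1-r^2}{(1+r^2)^{m+1}},\qquad Z'(r)=2m\alpha r\,\frac{mr^2-m-2}{(1+r^2)^{m+2}}.
\]
Let $B=\{|x|<2\}$. Since $-\Delta Z=pU^{p-1}Z$ and $m\geq2$,
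\[
c_0:=-p\int_BU^{p-1}Z=|\partial B|\,Z'(2)>0.
\]
By \eqref{taylor} with $a=U$ and $b=\sum_{j\neq k}U_j$,
\[
\Big|h-pU^{p-1}\sum_{j\neq k}U_j\Big|\lesssim\sum_{j\neq k}U_j^p.
\]
Outside $B$ we have $h\geq0$ and $Z<0$. Consequently
\[
-\int hZ\geq-\int_BhZ\geq\sum_{j\neq k}T_j,\qquad T_j:=-p\int_BU^{p-1}ZU_j-C\int_BU_j^p.
\]

If $j>k$, then $\la_j\leq1$, so $d_{kj}^2\geq\la_jd_{kj}^2\geq Q^{-1/m}$. On the other hand, $|d_j-d_{kj}|\leq\sqrt5$ on $B$. Thus \eqref{tri} shows that $U_j=(\alpha+o(1))q_{kj}$ uniformly on $B$ as $Q\to0$. Since $p>1$, it follows that $T_j=(\alpha c_0+o(1))q_{kj}\geq cq_{kj}$.

If $j<k$, we use that $U\approx1$ on $B$. By Lemma \ref{lem:pair},
\[
|T_j|\lesssim\int U^pU_j+\int U_j^pU\lesssim q_{jk}.
\]
Summing over $j$ completes the proof.
\end{proof}

\appendix
\section{Two standard facts}

The first fact is the spectral decomposition associated with one bubble; see the appendices of \cite{BE} and \cite{FG}.

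\begin{lemma}\label{lem:spec}
There are numbers $1=\mu_1\leq\mu_2\leq\dots\to\infty$ and $A_1,A_2,\ldots$, depending only on $n$, with the following property. For each bubble $U_k$ there is an orthonormal basis $(\psi_l)_{l\geq1}$ of $\dot H^1(\Rn)$ such that
\[
-\Delta\psi_l=\mu_lU_k^{p-1}\psi_l,\qquad|\psi_l|\leq A_lU_k.
\]
The eigenspace for $\mu=p$ is spanned by $Z_k^1,\dots,Z_k^{n+1}$. For every $v\in\dot H^1(\Rn)$,
\[
\int U_k^{p-1}v^2=\sum_l\mu_l^{-1}\ip v{\psi_l}^2.
\]
\end{lemma}

\begin{proof}
We may assume $U_k=U$. Let $\pi(x)=(2x,1-|x|^2)/(1+|x|^2)\in\mathbb{S}^n$ be the inverse stereographic projection. By conformal covariance, $Y\mapsto U\,(Y\circ\pi)$ is an isomorphism from $H^1(\mathbb{S}^n)$ onto $\dot H^1(\Rn)$, and
\[
-\Delta\big(U\,(Y\circ\pi)\big)=U^p\Big(Y-\frac4{n(n-2)}\Delta_{\mathbb{S}^n}Y\Big)\circ\pi.
\]
Let $Y$ run through an orthogonal basis of spherical harmonics, and normalize. Each $Y$ is bounded, and degree $d$ gives the eigenvalue $1+\frac{4d(d+n-1)}{n(n-2)}$. This equals $p$ exactly when $d=1$, and $Z_k^a=mU\pi_a$ for $1\leq a\leq n+1$. The last formula follows by expanding $v$ in the basis, since $\int U^{p-1}\psi_lv=\mu_l^{-1}\ip v{\psi_l}$.
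\end{proof}

The second fact is a local form of the selection of bubbles in \cite[Appendix A]{BC}.

\begin{lemma}\label{lem:choice}
If $u$ satisfies the hypothesis of Theorem \ref{thm:main} with $\delta$ small, then there are bubbles $U_1,\dots,U_\nu$ for which \eqref{orth} holds.
\end{lemma}

\begin{proof}
Write $\tilde U_i=U[\tilde z_i,\tilde\la_i]$, and let $K=\{(y,t):|y|\leq1,\ \frac12\leq t\leq2\}$. Minimize $\|u-\sum_iU_i\|$ over the compact family
\[
U_i=U[\tilde z_i+y_i/\tilde\la_i,\ t_i\tilde\la_i],\qquad(y_i,t_i)\in K.
\]
At a minimum, $\|\rho\|\leq\delta$. Replacing $\tilde U_i$ by $U_i$ changes $\la_i$ and $d_{ij}$ only by bounded factors. So for $i\neq j$, each of $U_i,\tilde U_i$ has interaction $\lesssim\delta$ with each of $U_j,\tilde U_j$. In particular $Q\lesssim\delta$, and by Lemma \ref{lem:pair}
\[
\sum_i\|U_i-\tilde U_i\|^2\leq\Big\|\sum_i(U_i-\tilde U_i)\Big\|^2+C\delta\leq4\delta^2+C\delta.
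\]
Now $\|U_i-\tilde U_i\|=\|U[y_i,t_i]-U\|$, and on $\partial K$ this quantity has a positive minimum that depends only on $n$. Hence, for small $\delta$, every $(y_i,t_i)$ is an interior point of $K$. Differentiating $\|u-\sum_iU_i\|^2$ with respect to the parameters gives $\ip\rho{Z_i^a}=0$.
\end{proof}

\end{document}
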